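\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand\theenumi{\roman{enumi}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\lmi}{\lambda_{\rm min}}

\title[Spectrahedrality of matching cones]{A short proof that hyperbolicity cones of matching polynomials are spectrahedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini proved that the homogeneous multivariate matching polynomial of a graph has a spectrahedral hyperbolicity cone. We give a short proof of this theorem. We read the vertex recursion for the matching polynomial as one linear equation on a path tree, and pair that equation with a Perron eigenvector. The proof needs no induction, no divisibility relation and no theory of stable or hyperbolic polynomials. It establishes hyperbolicity at the same time.
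\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $h\in\RR[y_1,\dots,y_m]$ be homogeneous and let $\ee\in\RR^m$ satisfy $h(\ee)\neq0$. The \emph{eigenvalues} of a point $\yy\in\RR^m$ are the zeros of $t\mapsto h(\yy-t\ee)$. If the eigenvalues of every point are real, then $h$ is called \emph{hyperbolic} with respect to $\ee$. In that case we write $\lmi(\yy)$ for the least eigenvalue of $\yy$, and the \emph{hyperbolicity cone} of $h$ is
\[
\Lambda_+(h,\ee)=\{\yy\in\RR^m:\lmi(\yy)\geq0\}.
\]

\begin{example}
Let $L(\yy)=y_1A_1+\dots+y_mA_m$ be a pencil of real symmetric matrices with $L(\ee)=I$. For $h=\det L$, the eigenvalues of $\yy$ are those of the matrix $L(\yy)$. So $h$ is hyperbolic, and its cone is $\{\yy:L(\yy)\succeq0\}$.
\end{example}

\noindent
A cone $\{\yy:L(\yy)\succeq0\}$, where $L$ is a real symmetric pencil that is positive definite at some point, is called \emph{spectrahedral}. The generalized Lax conjecture predicted that every hyperbolicity cone is of this kind. A recent preprint \cite{OAI} gives a counterexample, but the prediction is correct for
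\begin{itemize}
\item polynomials in three variables \cite{HV,LPR},
\item elementary symmetric polynomials \cite{Bra},
\item multivariate matching polynomials \cite{Ami},
\item derivative relaxations of the positive semidefinite cone \cite{Kum2},
\item strictly hyperbolic polynomials \cite{KN},
\item mixed determinants \cite{Sra}.
\end{itemize}

Our subject is the third item, which is the main theorem of Amini's paper \cite{Ami}. His proof takes hyperbolicity from the Heilmann--Lieb theorem \cite{HL}. It extends Godsil's path tree identity \cite{God1} to several variables, deduces that the matching polynomial of a connected graph divides that of its path tree, and writes the latter as a determinant. A further induction, based on derivative relaxations, shows that the cofactor does not cut into the cone. The theorem also follows from Sra's result \cite{Sra}, because the matching polynomial is the mixed determinant of a diagonal matrix and one matrix for each edge. That result is proved by an induction with Schur complements and tensor sums, using the interlacing theorem of Borcea and Br\"and\'en \cite{BB}.

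We keep Amini's path tree pencil $L$ but never compute its determinant. Instead we check one identity,
\[
L\ff=\mu\,\delta,
\]
where $\mu$ is the matching polynomial, $\ff$ is an explicit vector of polynomials and $\delta$ is a coordinate vector. Where $\mu$ vanishes, the identity exhibits a kernel vector of $L$. Multiplied on the left by a Perron eigenvector, it shows that $\mu$ vanishes where $L$ is positive semidefinite and singular. These two observations give the theorem.

The ingredients have precedents. Kummer used equations of this shape to construct spectrahedral representations, see \cite[Section 2]{Kum1} and \cite[Section 5]{Kum2}. For a tree, $\ff$ is a column of the adjugate of $L$, given by a classical formula \cite{God2}. For a general graph our identity can be extracted from Godsil's, and the related continued fractions are studied by Spier \cite{Spi}. It is also known that the largest matching root of a connected graph is the largest eigenvalue of its path tree; see \cite[Lemma 9.12]{Wat} for a recent derivation from Godsil's identity and the Perron--Frobenius theorem. The device of passing to a complete graph with non-zero weights and then taking a limit goes back to \cite{HL}. Our contribution is to notice that the linear equation can be verified directly, and that on the complete graph it replaces all the steps listed above.

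Section \ref{sec:matching} contains the whole proof of Amini's theorem (Theorem \ref{thm:main}). Section \ref{sec:connected} is a supplement, in which the same identity recovers the particular pencil and the factorization found in \cite{Ami}.

Graphs are finite and simple, and we use the following notation.
\begin{itemize}
\item $N_G(v)$ is the set of neighbours of $v$ in $G$.
\item $G[S]$ is the subgraph induced on $S$, and $G\setminus S=G[V(G)\setminus S]$.
\item $\RR^G=\RR^{V(G)}\times\RR^{E(G)}$, with points written $\xx\oplus\ww$, and $\ee=\mathbf{1}\oplus\mathbf{0}$.
\item $\theta(B)$ is the least eigenvalue of a real symmetric matrix $B$.
\end{itemize}

\section{Hyperbolicity cones of matching polynomials}\label{sec:matching}

A \emph{matching} of $G$ is a set $M$ of pairwise disjoint edges, and $V(M)$ denotes the set of vertices that it covers.

\begin{definition}[Amini \cite{Ami}]
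The \emph{homogeneous multivariate matching polynomial} of $G$ is
\[
\mu(G)=\mu(G,\xx\oplus\ww)=\sum_{M}(-1)^{|M|}\prod_{v\notin V(M)}x_v\prod_{e\in M}w_e^2,
\]
where $M$ runs over all matchings of $G$. The graph without vertices has $\mu=1$.
\end{definition}

\noindent
This polynomial is homogeneous of degree $|V(G)|$ and takes the value $1$ at $\ee$. A matching either misses a given vertex $v$ or contains exactly one edge $vz$, which gives the usual recursion
\begin{equation}\label{eq:rec}
\mu(G)=x_v\,\mu(G\setminus v)-\sum_{z\in N_G(v)}w_{vz}^2\,\mu(G\setminus\{v,z\}).
\end{equation}

Fix $u\in V(G)$. The vertices of Godsil's \emph{path tree} $T(G,u)$ are the paths of $G$ that start at $u$, including the one-vertex path $u$. Paths do not repeat vertices. Each path $p$ is joined to its extensions $pz$ by one vertex.

\begin{definition}
Let $L_{G,u}$ be the symmetric matrix indexed by the vertices of $T(G,u)$ in which, for a path $p$ ending at $v$ and each extension $pz$,
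\[
(L_{G,u})_{p,p}=x_v,\qquad (L_{G,u})_{p,pz}=(L_{G,u})_{pz,p}=-w_{vz}.
\]
All other entries are zero. Let $\ff_{G,u}$ be the vector with entries
\[
f_p=\ww^p\,\mu(G\setminus p),
\]
where $\ww^p$ is the product of the $w_e$ over the edges of $p$, and $G\setminus p$ is $G$ with the vertices of $p$ deleted.
\end{definition}

\noindent
The matrix $L_{G,u}$ is linear in $\xx\oplus\ww$, and $L_{G,u}(\ee)=I$.

\begin{example}
For the triangle, with the paths ordered as $1,12,13,123,132$,
\[
L_{K_3,1}=
\begin{pmatrix}
x_1&-w_{12}&-w_{13}&0&0\\
-w_{12}&x_2&0&-w_{23}&0\\
-w_{13}&0&x_3&0&-w_{23}\\
0&-w_{23}&0&x_3&0\\
0&0&-w_{23}&0&x_2
\end{pmatrix},
\qquad
\ff_{K_3,1}=
\begin{pmatrix}
x_2x_3-w_{23}^2\\ w_{12}x_3\\ w_{13}x_2\\ w_{12}w_{23}\\ w_{13}w_{23}
\end{pmatrix}.
\]
Their product is $(\mu(K_3),0,0,0,0)^T$.
\end{example}

\begin{lemma}\label{lem:identity}
Let $\delta_u$ be the coordinate vector of the one-vertex path $u$. Then
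\[
L_{G,u}\,\ff_{G,u}=\mu(G)\,\delta_u.
\]
\end{lemma}

\begin{proof}
Consider the row of a path $p$ ending at $v$, and let $H$ be $G$ with all vertices of $p$ except $v$ deleted. The extensions of $p$ are the paths $pz$ with $z\in N_H(v)$. By \eqref{eq:rec} applied to $H$, the path $p$ and its extensions contribute
\[
x_vf_p-\sum_{z\in N_H(v)}w_{vz}f_{pz}=\ww^p\mu(H).
\]
If $p=u$, this equals $\mu(G)$ and the row has no other term. Otherwise $p=rv$ for a path $r$ ending at some vertex $s$, and $H=G\setminus r$. The one remaining term is then $-w_{sv}f_r=-\ww^p\mu(H)$, so the total is zero.
\end{proof}

\noindent
Evaluating Lemma \ref{lem:identity} at $\yy-t\ee$, where $\yy\in\RR^G$ and $t\in\mathbb{C}$, gives
\begin{equation}\label{eq:key}
\bigl(L_{G,u}(\yy)-tI\bigr)\,\ff_{G,u}(\yy-t\ee)=\mu(G,\yy-t\ee)\,\delta_u .
\end{equation}

We use the Perron--Frobenius theorem in the following form. \emph{If a real symmetric matrix $B$ has non-positive off-diagonal entries, and the non-zero ones form a connected graph, then $\theta(B)$ has an eigenvector with all entries positive.} Indeed, if a unit vector minimizes the quadratic form of $B$, then so does its entrywise absolute value, which is therefore an eigenvector. By the eigenvalue equation, a zero entry of this vector would force zeros at all neighbouring indices, and hence everywhere.

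\begin{lemma}\label{lem:perron}
Let $\yy=\xx\oplus\ww\in\RR^G$ have all $w_e\neq0$. Then $\theta(L_{G,u}(\yy))$ is a zero of $t\mapsto\mu(G,\yy-t\ee)$.
\end{lemma}

\begin{proof}
Put $L=L_{G,u}(\yy)$. Conjugating $L$ by the diagonal matrix of the signs of the $\ww^p$ turns each entry $-w_e$ into $-|w_e|$. Since $T(G,u)$ is connected, the Perron--Frobenius theorem shows that $\theta(L)$ has an eigenvector $\bg$ of $L$ with no zero entry. Take $t=\theta(L)$ in \eqref{eq:key} and multiply on the left by $\bg^T$. The result is $0=\mu(G,\yy-t\ee)\,g_u$.
\end{proof}

For a graph $G$ on $\{1,\dots,n\}$, regard $\RR^G$ as the subspace of $\RR^{K_n}$ on which $w_{ij}=0$ for all $ij\notin E(G)$. On this subspace $\mu(K_n)$ equals $\mu(G)$.

\begin{theorem}[Amini \cite{Ami}]\label{thm:main}
For every graph $G$ on $\{1,\dots,n\}$, the polynomial $\mu(G,\xx\oplus\ww)$ is hyperbolic with respect to $\ee$, and its hyperbolicity cone is spectrahedral. Explicitly,
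\[
\Lambda_+(\mu(G),\ee)=\{\yy\in\RR^G: L_{K_n,1}(\yy)\succeq0\}.
\]
\end{theorem}

\begin{proof}
Write $L=L_{K_n,1}$. It suffices to show, for every $\yy=\xx\oplus\ww\in\RR^{K_n}$, that the zeros of $t\mapsto\mu(K_n,\yy-t\ee)$ are real and that the least one is $\theta(L(\yy))$. This polynomial has degree $n$ and leading coefficient $(-1)^n$, so its zeros depend continuously on $\yy$. So does $\theta(L(\yy))$. We may therefore assume that all $w_e\neq0$.

The entry of $\ff_{K_n,1}(\yy-t\ee)$ at the Hamiltonian path $p=12\cdots n$ is $\ww^p\neq0$, so this vector never vanishes. By \eqref{eq:key}, every zero $t$ is thus an eigenvalue of the real symmetric matrix $L(\yy)$. In particular it is real and at least $\theta(L(\yy))$. By Lemma \ref{lem:perron}, $\theta(L(\yy))$ is itself a zero.
\end{proof}

\section{Path trees of connected graphs}\label{sec:connected}

For connected $G$, the proof in \cite{Ami} represents the cone on the path tree of $G$ itself, which can be much smaller than that of $K_n$. It also yields a determinantal multiple of $\mu(G)$. Neither fact was needed above, but both follow quickly from Lemma \ref{lem:identity}.

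\begin{proposition}[Amini \cite{Ami}]\label{prop:connected}
Let $G$ be connected and let $u\in V(G)$.
\begin{enumerate}
\item $\Lambda_+(\mu(G),\ee)=\{\yy\in\RR^G:L_{G,u}(\yy)\succeq0\}$.
\item $\det L_{G,u}=q\,\mu(G)$, where $q$ is constant or hyperbolic with $\Lambda_+(\mu(G),\ee)\subseteq\Lambda_+(q,\ee)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L=L_{G,u}$. For (i), we show that $\lambda=\lmi(\yy)$ equals $\theta(L(\yy))$. By continuity we may assume that all $w_e\neq0$, and then Lemma \ref{lem:perron} gives $\lambda\leq\theta(L(\yy))$.

For the reverse inequality, choose an inclusion-minimal $S\subseteq V(G)$ such that $\mu(G[S])$ vanishes at $\yy-\lambda\ee$. Then $S\neq\emptyset$. Put $H=G[S]$, and let $p$ be a shortest path from $u$ to $S$, ending at $v$. The paths that follow $p$ and then stay in $S$ index a principal submatrix of $L$ equal to $L_{H,v}$. The entry of $\ff_{H,v}$ at the one-vertex path $v$ is $\mu(H\setminus v)$, which is non-zero at $\yy-\lambda\ee$ by minimality. By \eqref{eq:key}, $\lambda$ is an eigenvalue of $L_{H,v}(\yy)$. Hence $\theta(L(\yy))\leq\lambda$.

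For (ii), multiply the identity of Lemma \ref{lem:identity} by the adjugate of $L$. This shows that $\mu(G)$ divides $f_p\det L$ for every $p$. Each vertex $v$ lies on some path $p$ from $u$, and then the non-zero polynomial $f_p$ does not involve $x_v$. A common factor of all the $f_p$ therefore lies in $\RR[\ww]$. It divides the coefficient of $\prod_{v\neq u}x_v$ in $f_u=\mu(G\setminus u)$, which is $1$, so it is constant. Thus $\det L=q\,\mu(G)$ for a homogeneous polynomial $q$, and $q(\ee)=1$. Every zero of $t\mapsto q(\yy-t\ee)$ is an eigenvalue of $L(\yy)$. So these zeros are real, and by (i) they are non-negative when $\yy\in\Lambda_+(\mu(G),\ee)$.
\end{proof}

\section*{Final remarks}

The proof of Theorem \ref{thm:main} avoids the cofactor $q$ because a hyperbolicity cone depends only on the least eigenvalue. The matrix $L(\yy)$ usually has many eigenvalues that are not zeros of $t\mapsto\mu(G,\yy-t\ee)$. An eigenvector for such an eigenvalue must vanish at the root of the tree, by \eqref{eq:key}, and a Perron eigenvector does not.

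We have not treated the results of \cite{Ami} on independence polynomials and convolutions, nor the question raised there of extending spectrahedrality to independence polynomials of all claw-free graphs.

\end{document}
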